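# Optimal feasible interpolation for QBFs with arbitrarily quantified shared variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyersdorff, Chew, Mahajan and Shukla proved feasible interpolation for QBF resolution when the shared variables are existential and outermost. We prove an interpolation theorem for arbitrarily quantified shared variables that contains theirs as a special case. For QU-resolution, a refutation with $s$ lines yields an interpolant of size $O(s^{k+1})$, where $k$ counts only the universal blocks that contain a shared variable or precede a shared existential variable. This exponent is optimal for every $k\ge1$. For seven standard calculi we determine, unconditionally, whether polynomial monotone interpolation survives shared universal variables and shared inner existential variables. As applications, we separate IR-calc from ∀Exp+Res, and LQU⁺-Res from IRM-calc, exponentially on formulas with prefix ∃∀∃.

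## 1. Introduction

A *split QBF* is a closed prenex formula $\Phi=\Pi.\,A\wedge B$, where $A$ and $B$ are CNFs without tautological clauses. A variable is *shared* if it occurs in both. Otherwise it is *$A$-local* or *$B$-local*. We call $\Phi$ *positive* if the shared existential variables occur only positively in $A$.

### Previous results

Extending the propositional theorems of Krajíček [13] and Pudlák [15], Beyersdorff, Chew, Mahajan and Shukla [7] considered formulas

$$\exists\vec p\;\mathcal Q\vec q\;\mathcal Q\vec r.\ A(\vec p,\vec q)\wedge B(\vec p,\vec r).\tag{1}$$

They showed that LQU⁺-Res and IRM-calc refutations of (1) yield interpolants of polynomial size, which are monotone for positive formulas. They also treated a special formula with one shared universal variable that selects between $A$ and $B$. In [8] they obtained interpolation for (1) in cutting planes with universal reduction (CP+∀red).

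Two further facts follow from existing work. Propositional interpolation applies directly to ∀Exp+Res, as used by Slivovsky [16]. It also applies to Q-Res and QU-Res when the *whole prefix* has bounded alternation, through the simulations in [4, 5].

### Interpolants for arbitrary prefixes

A *Skolem system* assigns to each existential variable a Boolean function of the universal variables to its left. It is a *model* of a CNF if it satisfies that CNF under every universal assignment.

For a shared existential variable $x$ and an assignment $\gamma$ to the universal variables left of $x$, introduce a Boolean input $[x,\gamma]$. If $\gamma$ assigns further variables, we ignore them. A *table* is an assignment to these inputs, so each Skolem system $f$ has a table $T_f$.

A table is an *$A$-table* if it comes from a model of $A$, and likewise for $B$. Models of $A$ and $B$ with the same table combine into a model of $A\wedge B$. Thus $\Phi$ is false exactly when no table is of both kinds.

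**Definition.** An *interpolant* for $\Phi$ is a circuit over the inputs $[x,\gamma]$ that accepts all $A$-tables and rejects all $B$-tables.

Circuits have fan-in at most two and need not read all inputs. Call $\Phi$ *∃-outer* if its shared existential variables precede all universal variables. Such a formula may share any number of universal variables, anywhere in the prefix. Its interpolants are ordinary circuits in the shared existential variables. For (1), our definition is that of [7].

### New results

The calculi are recalled in Section 2. In an LQU⁺-Res refutation, call a universal variable *exposed* if it precedes a shared existential variable, or if it is shared and used as a pivot. An IRM-calc resolution step is *ground* if its two pivot annotations together assign 0 or 1 to every universal variable left of the pivot. We read $(1+s/k)^k$ as 1 when $k=0$.

**Theorem 1.** Let a split QBF $\Phi$ have a refutation $\pi$ with $s$ lines.

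**(a)** Suppose $\pi$ is in LQU⁺-Res, no exposed variable occurs starred, and the exposed variables lie in $k$ universal blocks. Then $\Phi$ has an interpolant of size $O\big(s(1+s/k)^k\big)$.

**(b)** Suppose $\pi$ is in IRM-calc and every resolution on a shared variable is ground. Then $\Phi$ has an interpolant of size $O(s)$.

In both cases the interpolant is monotone if $\Phi$ is positive. It is computable in time polynomial in the input length and the size bound.

**(c)** Suppose $\pi$ is in CP+∀red and $\Phi$ is positive. Suppose the universal variables that are shared or precede a shared existential variable lie in $k$ blocks. Then $\Phi$ has a monotone real interpolant of size $O\big((s+|A|)(1+s/k)^k\big)$.

For formulas (1), $k=0$ and the conditions on $\pi$ hold automatically. So (a) and (b) contain the main theorem of [7], and (c) extends the monotone theorem of [8]. The alternation outside the $k$ blocks is unrestricted.

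The next theorem shows that the exponent in (a) is optimal and that the conditions on $\pi$ in (a) and (b) cannot be dropped.

**Theorem 2.** Fix $k\ge1$. Among positive split QBFs with at most $k$ universal blocks and a refutation of at most $s$ lines, the worst-case monotone interpolant size is as follows.

| Calculus | ∃-outer formulas | All formulas |
|---|---|---|
| ∀Exp+Res | $O(s)$ | $O(s)$ |
| Q-Res | $O(s)$ | $\Theta(s^{k+1})$ |
| QU-Res | $\widetilde\Theta(s^{k+1})$ | $\Theta(s^{k+1})$ |
| IR-calc | $O(s)$ | $2^{s^{\Omega(1)}}$ |
| LD-Q-Res, IRM-calc | $O(s)$ | $2^{\Omega(s)}$ |
| LQU⁺-Res | $2^{s^{\Omega(1)}}$ | $2^{\Omega(s)}$ |

A tilde hides polylogarithmic factors. The $O(s)$ bounds are independent of $k$. The exponential entries are lower bounds that hold already for $k=1$.

Allowing negations is unlikely to help, and even the theorem of [7] fails for the later calculus Merge Resolution [3].

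**Theorem 3.** Consider interpolants of polynomial size, not necessarily monotone.

**(a)** If QU-Res has them for all ∃-outer formulas, then $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$.

**(b)** If LQU⁺-Res has them for ∃-outer formulas with prefix ∃∀∃, then $\mathsf{NP}\subseteq\mathsf{P/poly}$.

**(c)** If Merge Resolution has them for formulas (1), then $\mathsf{NP}\subseteq\mathsf{P/poly}$. Monotone feasible interpolation for Merge Resolution fails unconditionally.

**Corollary 4.**

**(a)** There are ∃∀∃ formulas of size $N$ with polynomial-size IR-calc refutations that require $2^{N^{\Omega(1)}}$ lines in ∀Exp+Res.

**(b)** There are ∃∀∃ formulas of size $N$ with polynomial-size LQU⁺-Res refutations that require $2^{N^{\Omega(1)}}$ lines in IRM-calc.

**(c)** For fixed $k\ge1$, there are formulas with $k$ universal blocks and $s$-line QU-Res refutations that require $\widetilde\Omega(s^{k+1})$ lines in Q-Res, LD-Q-Res and IRM-calc.

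To our knowledge, the earlier separations of the pairs in (a) and (b) use unbounded alternation [6, 12].

## 2. The calculi

**LQU⁺-Res.** Axioms are the clauses of the matrix. A line has at most one literal per variable and may contain starred universal literals $u^*$.

- *Reduction* deletes a universal literal, starred or not, whose variable is right of all existential variables in the line.
- *Resolution* has premises $C_0\ni x$ and $C_1\ni\neg x$ and removes the pivot $x$. Any other variable occurring in both premises, except as the same unstarred literal, must be universal and right of $x$. It appears starred in the conclusion. All remaining literals are copied.

LD-Q-Res allows only existential pivots. QU-Res allows no stars. Q-Res has both restrictions.

**IRM-calc.** Lines are sets of existential literals $l^\mu$. The annotation $\mu$ is a partial map from the universal variables left of $l$ to $\{0,1,*\}$. The operation $\operatorname{inst}(\sigma,C)$ fills the undefined positions of each annotation using $\sigma$.

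- An *axiom* consists of the existential literals of a matrix clause, annotated by the assignment falsifying its universal literals.
- *Instantiation* derives $\operatorname{inst}(\sigma,C)$ from $C$, for star-free $\sigma$.
- *Merging* replaces $l^\mu\vee l^\nu$, where $\mu$ and $\nu$ have the same domain, by one literal with stars where they differ.
- *Resolution*, for $\tau,\xi,\sigma$ with disjoint domains and $\tau$ star-free, is

$$\frac{x^{\tau\cup\xi}\vee D_0\qquad\neg x^{\tau\cup\sigma}\vee D_1}{\operatorname{inst}(\sigma,D_0)\vee\operatorname{inst}(\xi,D_1)}.\tag{2}$$

IRM-calc is sound [6]. IR-calc has no merging and requires $\xi=\sigma=\emptyset$. In ∀Exp+Res, in addition, every axiom is immediately instantiated by a total assignment.

**CP+∀red.** Lines are linear inequalities. The axioms are the translated clauses and the bounds $0\le z\le1$. We allow any inference with at most two premises that is sound over $\{0,1\}$. Reduction substitutes 0 or 1 for a universal variable right of all existential variables in the line. A refutation ends in $0\ge d$ with $d>0$. A *monotone real circuit* may use any nondecreasing real functions as gates.

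## 3. Proof of Theorem 1

### 3.1. Gates and projections

For $S\in\{A,B\}$, the *projection* $C^S$ keeps the literals of $C$ whose variables occur in $S$. Annotations are left unchanged. If $\Phi$ is positive, we also delete negative literals of shared existential variables from $C^A$.

We use Pudlák's gates [15]. Axioms from $A$ receive the constant 0, and axioms from $B$ receive 1. In a resolution step, let $C_0$ contain the positive pivot literal and $C_1$ the negative one, and let $I_0,I_1$ be their gates. The conclusion receives

$$I=\begin{cases}
I_0\vee I_1&\text{for an $A$-local pivot},\\
I_0\wedge I_1&\text{for a $B$-local pivot},\\
(y\vee I_0)\wedge(\neg y\vee I_1)&\text{for a shared existential pivot}.
\end{cases}\tag{3}$$

Here $y$ is a table input for the pivot, specified below. If $\Phi$ is positive, we omit $\neg y$.

On a given table, a gate *points to $A$* if its value is 0, and *points to $B$* otherwise.

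**Lemma 5.** If the gate $I$ in (3) points to $S$, then one of the following holds.

1. The pivot is $S$-local, and both $I_0$ and $I_1$ point to $S$.
2. Some $I_b$ points to $S$, and the pivot literal of $C_b$ is absent from $C_b^S$.
3. The pivot is shared, and $I_b$ points to $S$, where $b$ is the value of $y$.

*Proof.* An $S$-local pivot gives case 1, and a pivot local to the other side gives case 2. For a shared pivot, $I=I_y$ except when $\Phi$ is positive, $y=0$, $I_0=1$ and $I_1=0$. In that exception $S=A$, and case 2 holds with $b=1$. ∎

### 3.2. LQU⁺-Res

We fix the exposed variables using a small set of assignments and handle all other universal variables semantically. The first step is related to the expansion in [5]. For earlier strategy-based readings of starred literals, see [3, 17].

Let $V=V_1\cup\dots\cup V_k$ be the exposed variables, grouped by block. Let $W$ be the other universal variables.

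Fix a Skolem system $f$, an assignment $\alpha$ to $V$, and a line $D$ without $V$-literals. For $\omega\in\{0,1\}^W$, let $E_D(\omega)$ be the value of the disjunction of the existential literals of $D$ under $f,\alpha,\omega$. Eliminate the variables $w\in W$ from $E_D$, from right to left, as follows:

- quantify $w$ universally if it does not occur in $D$;
- substitute the value falsifying its literal if it occurs unstarred;
- quantify $w$ existentially if it occurs starred.

Write $(f,\alpha)\models D$ if the result is 1.

**Lemma 6.** The relation $(f,\alpha)\models D$ is preserved by

1. adding literals on new variables, or starring universal literals;
2. deleting an existential literal that is false for all $\omega$;
3. reduction;
4. resolution.

*Proof.* For item 1, all three elimination operations are monotone, and $\forall w\,E\le E|_{w=b}\le\exists w\,E$. Item 2 does not change $E_D$. In item 3, $E_D$ is independent of the reduced variable, so it does not matter how that variable is eliminated.

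For item 4, Skolemise the eliminations. We have $(f,\alpha)\models D$ exactly when there are functions $h_w$, one for each $w\in W$ occurring in $D$, such that:

- $h_w$ depends only on the $W$-variables left of $w$;
- $h_w$ is the falsifying constant if $w$ occurs unstarred;
- $E_D(\omega)=1$ whenever $\omega$ *obeys* $h$, meaning $\omega(w)=h_w(\omega)$ for all these $w$.

Let $h^0,h^1$ be such witnesses for premises $D_0\ni x$ and $D_1\ni\neg x$. Let $x(\omega)$ be the value of the pivot under $f,\alpha,\omega$. For a variable copied to the conclusion, keep its function. For a variable $w$ merged in this step, put
$$h_w(\omega)=h_w^{x(\omega)}(\omega).$$
This is a permitted function because $x$ is left of $w$.

Suppose $\omega$ obeys $h$, and let $b=x(\omega)$. Then $\omega$ obeys $h^b$. This includes the condition on $x$ when $x\in W$, because the value $b$ falsifies the pivot literal of $D_b$. Hence some existential literal of $D_b$ is true. It is not the pivot literal, so it belongs to the conclusion. ∎

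**The circuit.** For a line $C$, let $\beta_i(C)$ be the assignment to $V_i$ that falsifies the $V_i$-literals of $C$ and is 0 elsewhere. Let $R_i$ consist of the zero assignment and all $\beta_i(C_0)$, where $C_0$ is the premise of a reduction on a variable in $V_i$. Put $R=R_1\times\dots\times R_k$. If there are $r_i$ reductions on $V_i$, the inequality of arithmetic and geometric means gives

$$|R|\le\prod_i(1+r_i)\le(1+s/k)^k.\tag{4}$$

Call $(C,\alpha)$ *admissible* if $C$ is a line of $\pi$ and $\alpha\in R$ falsifies its $V$-literals. For each admissible pair define $I(C,\alpha)$ according to the rule that derived $C$.

- **Axiom.** Use the constant of Section 3.1.
- **Reduction on $W$ from $C_0$.** Use $I(C_0,\alpha)$.
- **Reduction on $V_i$ from $C_0$.** Use $I(C_0,\alpha')$, where $\alpha'$ is $\alpha$ with its $i$th component replaced by $\beta_i(C_0)$.
- **Resolution on $u\in V$.** Use $I(C_{\alpha(u)},\alpha)$.
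- **Resolution on $x\notin V$.** Apply (3) to $I(C_0,\alpha)$ and $I(C_1,\alpha)$, with $y=[x,\alpha]$ if $x$ is shared.

Since no variable of $V$ is starred, every pair used here is admissible. In the last case a shared pivot is existential, and all universal variables left of it lie in $V$. So $[x,\alpha]$ is defined. The circuit has $O(s|R|)$ gates, and its output is $I(\Box,\vec0)$, where $\Box$ is the empty clause.

**Correctness.** In this subsection, also delete the $V$-literals from projections. Let $f$ be a model of $S\in\{A,B\}$, and evaluate the circuit on $T_f$. We show by induction that

$$I(C,\alpha)\text{ points to }S\quad\Longrightarrow\quad(f,\alpha)\models C^S.\tag{5}$$

If $C$ is an axiom, it belongs to $S$. Whenever its universal literals are false, $f$ satisfies one of its existential literals. All of these are in $C^S$, so (5) holds.

For a reduction on $W$, either the projection is unchanged or Lemma 6(3) applies.

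For a reduction on $V_i$, we have $C^S=C_0^S$. All existential variables of this line precede the entire block containing $V_i$. Their values are therefore the same under $\alpha$ and $\alpha'$.

For a resolution on $V$, apply Lemma 6(1) to the selected premise.

For any other resolution, use Lemma 5. In case 1, $C^S$ is the resolvent of $C_0^S$ and $C_1^S$, so Lemma 6(4) applies. In case 2, use Lemma 6(1). In case 3, $f$ gives the pivot the value $b$ for every $\omega$. Delete the false pivot literal from $C_b^S$ by Lemma 6(2), and then use Lemma 6(1).

This proves (5). Since $(f,\vec0)\not\models\Box$, the output never points to $S$ on an $S$-table. This proves Theorem 1(a). ∎

### 3.3. IRM-calc

We adapt the subsumption argument of [7], adding axioms that describe the table.

Write $\mu\preceq\nu$ if these annotations have the same domain and agree wherever $\nu$ is not $*$. Write $D\preceq C$ if for every $l^\mu\in D$ there is $l^\nu\in C$ with $\mu\preceq\nu$. This relation is transitive. For a fixed QBF $\Psi$, call $C$ *covered* if some $D\preceq C$ is derivable from $\Psi$.

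**Lemma 7.** Covered clauses are closed upwards under $\preceq$. They are also closed under $\operatorname{inst}(\sigma,\cdot)$, even when $\sigma$ has stars, and under rule (2).

*Proof.* The first assertion is transitivity. For the second, observe that $D\preceq C$ and $\sigma'\preceq\sigma$ imply
$$\operatorname{inst}(\sigma',D)\preceq\operatorname{inst}(\sigma,C).\tag{6}$$
Obtain $\sigma'$ by replacing the stars of $\sigma$ by zeros.

For (2), take derivable clauses below the two premises. If the one below premise $b$ has no literal below that premise's pivot literal, then $D_b$ is covered. The first two assertions finish this case.

Otherwise, in each of the two clauses, merge all literals lying below the pivot literal into one. Since $\tau$ is star-free, this gives
$$x^{\tau\cup\xi'}\vee D_0',\qquad\neg x^{\tau\cup\sigma'}\vee D_1',$$
with $\xi'\preceq\xi$, $\sigma'\preceq\sigma$ and $D_b'\preceq D_b$. Resolve these clauses and apply (6). ∎

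Define a gate $I(C)$ for each line. Axioms receive their constants, and instantiation and merging copy the premise's gate. Resolution uses (3). For a shared pivot put $y=[x,\gamma]$ with $\gamma=\tau\cup\xi\cup\sigma$, which is a table input because the step is ground. The circuit has size $O(s)$.

Let $T$ be an $S$-table. Form $\Psi$ from $\Pi.S$ by adding, for each input $[x,\gamma]$, the clause saying that if the universal variables left of $x$ equal $\gamma$, then $x=T[x,\gamma]$. The QBF $\Psi$ is true. Its IRM-calc axioms include $x^\gamma$ when this entry is 1, and $\neg x^\gamma$ when it is 0.

We claim that if $I(C)$ points to $S$ on $T$, then $C^S$ is covered for $\Psi$. This is immediate for axioms. Lemma 7 gives the induction step for instantiation, for merging, and for cases 1 and 2 of Lemma 5.

In case 3, suppose $y=0$; the other value is symmetric. Then $x^{\tau\cup\xi}\vee D_0^S$ is covered. Resolve it with the axiom $\neg x^\gamma$, using the star-free common annotation $\tau\cup\xi$. This shows that $\operatorname{inst}(\sigma,D_0^S)\subseteq C^S$ is covered.

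By soundness, $\Box$ is not covered. Thus the output does not point to $S$, which proves Theorem 1(b). ∎

### 3.4. Cutting planes

Let $V=V_1\cup\dots\cup V_k$ be the universal variables specified in (c), and let $W$ be the others. Write each line as $L^A+L^V+L'\ge d$. Here $L^V$ contains the terms in $V$, and $L^A$ contains the $A$-local terms outside $V$.

Let $\beta_i(L)$ be an assignment minimising the $V_i$-terms of $L$. Define $R$ as in Section 3.2, so that (4) holds.

We may assume that both $A$ and $B$ have models, since otherwise a constant is an interpolant. For a node $v=(L,\alpha)$ with $\alpha\in R$, a model $f$ of $A$ and a model $g$ of $B$, put

$$a_v(f)=d-L^V(\alpha)-\min_\omega L^A(f,\alpha,\omega),\qquad b_v(g)=\min_\omega L'(g,\alpha,\omega).$$

The *predecessors* of $v$ are the pairs $(L_j,\alpha)$ for the premises $L_j$ of $L$. For a reduction on $V_i$, we replace the $i$th component of $\alpha$ by $\beta_i$ of the premise.

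**Claim.** If $L$ is not an axiom and $a_v(f)>b_v(g)$, then the same inequality holds at some predecessor.

For an ordinary inference, choose minimisers in the two definitions. Assign $V$ by $\alpha$, the other $A$-local variables from the minimising play of $f$, and all remaining variables from the minimising play of $g$. This assignment falsifies $L$, so it falsifies a premise. Taking minima for that premise proves the claim.

For a reduction, the existential terms do not depend on the block of the reduced variable. Minimising over the reduced variable, or over all of $V_i$, therefore gives at most the value obtained with the substituted constant. So $a_v(f)-b_v(g)$ does not decrease on passing to the predecessor. This proves the claim.

Following Hrubeš and Pudlák [11], we now construct gates $c_v$ such that
$$c_v(T_f)\ge a_v(f),\qquad c_v(T_g)\le b_v(g)\tag{7}$$
for all $f$ and $g$.

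For a clause of $A$ or a bound on an $A$-local variable, positivity makes $L'$ a possibly empty sum of shared existential variables. Let $c_v$ be the sum of their inputs $[x,\alpha]$. For any other axiom $L^A=0$, and we take $c_v=d-L^V(\alpha)$. Both choices satisfy (7).

If $v$ has predecessors $v_1,v_2$, possibly equal, apply to their gates the nondecreasing function
$$\varphi_v(z_1,z_2)=\max\{a_v(f):a_{v_1}(f)\le z_1,\ a_{v_2}(f)\le z_2\}.$$
An empty maximum is a fixed number below all values of $a_v$ and $b_v$. The first inequality in (7) is immediate. If the second failed for $g$, some $f$ would have $a_v(f)>b_v(g)$ and $a_{v_j}(f)\le b_{v_j}(g)$ for both $j$, contradicting the claim.

At the last line, $a_v=d>0=b_v$. A threshold gate gives the interpolant, with $O((s+|A|)|R|)$ gates. ∎

## 4. Lower bounds

### 4.1. An equality gadget

We use the equality clauses of [2], whose short long-distance refutation appears in [3]. Let
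$$\Gamma=\exists X_1\forall U_1\exists\vec d_1\ \cdots\ \exists X_k\forall U_k\exists\vec d_k,$$
where each tuple has $\ell$ variables. Let $\mathrm{Eq}_i$ consist of the clauses
$$x_{ij}\vee u_{ij}\vee\neg d_{ij},\qquad\neg x_{ij}\vee\neg u_{ij}\vee\neg d_{ij}\qquad(j\le\ell),$$
and put $D_i=\bigvee_jd_{ij}$. Setting $d_{ij}=x_{ij}\oplus u_{ij}$ satisfies $\mathrm{Eq}_i$ and makes $D_i$ true exactly when $X_i\ne U_i$. All models below use this setting.

**Lemma 8.** From $D_1\vee\dots\vee D_k$ and the clauses $\mathrm{Eq}_i$, Q-Res derives $\Box$ in $O(k2^\ell)$ lines. For $k=1$, LD-Q-Res and IRM-calc do so in $O(\ell)$ lines.

*Proof.* For $i=k,\dots,1$, we derive $C=D_1\vee\dots\vee D_{i-1}$ from $C\vee D_i$. Suppress the index $i$. For $e\in\{0,1\}^j$, let $N_e$ be the clause falsified exactly when $x_1\dots x_j=u_1\dots u_j=e$.

For increasing $j$, derive all clauses $C\vee N_e\vee d_{j+1}\vee\dots\vee d_\ell$, each by one resolution with an equality clause. Then, for decreasing $j$, derive $C\vee N_e$ from $C\vee N_{e0}$ and $C\vee N_{e1}$ by reducing $u_{j+1}$ in both and resolving on $x_{j+1}$. This reaches $C$ in $O(2^\ell)$ lines.

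In LD-Q-Res, resolve each pair of equality clauses on $x_j$ to get $u_j^*\vee\neg d_j$. Resolve these with $D_1$ and reduce. In IRM-calc, resolving on $x_j$ and merging gives the unit $\neg d_j^{*/u_j}$. Resolve these units successively with $D_1$. At each step the two pivot annotations have disjoint domains. ∎

### 4.2. Shared inner existential variables

Take the prefix $\Gamma\,\exists t_1\dots t_m$ and
$$A=\bigwedge_i\mathrm{Eq}_i\wedge(D_1\vee\dots\vee D_k\vee t_1\vee\dots\vee t_m),\qquad B=\bigwedge_j\neg t_j.$$
This formula is positive, and only the $t_j$ are shared.

The zero table is a $B$-table. Every table with a single 1, say at $[t_j,\gamma]$, is an $A$-table: choose $(X_1,\dots,X_k)=\gamma$. Hence every interpolant reads all $m2^{k\ell}$ inputs. Even an adaptive algorithm must query them all on the zero table.

To refute the formula, resolve away the $t_j$ and apply Lemma 8. Taking first $m=2^\ell$, and then $k=m=1$, proves the following.

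**Proposition 9.** For fixed $k$, there are positive formulas with $k$ universal blocks and $s$-line Q-Res refutations whose interpolants have size $\Omega(s^{k+1})$. With one universal block, LD-Q-Res and IRM-calc can require interpolants of size $2^{\Omega(s)}$. These bounds hold for general circuits. ∎

### 4.3. Shared universal variables

Let $G(\vec p,U_1,\dots,U_k)$ be an AND/OR circuit whose leaves are variables of $\vec p$ or literals of the $U_i$. For $Q_i\in\{\exists,\forall\}$, define
$$F(\vec p)=Q_1U_1\cdots Q_kU_k\ G.$$
For each node $g$ introduce variables $a_g,b_g$ and the following clauses.

| Node | Clauses of $A_G$ | Clauses of $B_G$ |
|---|---|---|
| leaf $\lambda$ | $\neg a_g\vee\lambda$ | $\neg\lambda\vee b_g$ |
| $h\wedge h'$ | $\neg a_g\vee a_h$; $\neg a_g\vee a_{h'}$ | $\neg b_h\vee\neg b_{h'}\vee b_g$ |
| $h\vee h'$ | $\neg a_g\vee a_h\vee a_{h'}$ | $\neg b_h\vee b_g$; $\neg b_{h'}\vee b_g$ |

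Let $o$ be the output node. Define $\Phi_G=\exists\vec p\ \Gamma\ \exists\vec a\,\vec b.\ A\wedge B$, where

$$A=A_G\wedge\bigwedge_{Q_i=\exists}\mathrm{Eq}_i\wedge\Big(a_o\vee\bigvee_{Q_i=\exists}D_i\Big),$$

$$B=B_G\wedge\bigwedge_{Q_i=\forall}\mathrm{Eq}_i\wedge\Big(\neg b_o\vee\bigvee_{Q_i=\forall}D_i\Big).$$

This formula is positive and ∃-outer.

**Proposition 10.** Every interpolant of $\Phi_G$ computes $F$. The formula has a QU-Res refutation with $O(|G|+k2^\ell)$ lines. For $k=1$, it has an LQU⁺-Res refutation with $O(|G|+\ell)$ lines.

*Proof.* Suppose $F(\vec p)=1$. Whenever $Q_i=\exists$, let $X_i$ be the move of a fixed winning strategy for $F$ after $U_1,\dots,U_{i-1}$. Give each $a_g$ the value of $g$. If one of these $U_i$ differs from $X_i$, then $D_i$ is true. Otherwise the play follows the strategy, so $a_o$ is true. This is a model of $A$. Dually, $F(\vec p)=0$ gives a model of $B$.

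Derive $\neg a_g\vee b_g$ by induction on $g$. A leaf takes one resolution, possibly on a universal variable, and a gate takes at most four. Resolving with the two output clauses gives $D_1\vee\dots\vee D_k$. Now apply Lemma 8. ∎

We use two bounds of Alon and Boppana [1] on monotone circuits detecting $r$-cliques in $n$-vertex graphs. For fixed $r\ge3$, the size is $\Omega(n^r/\log^rn)$. For a suitable $r=r(n)$, it is $2^{\Omega((n/\log n)^{1/3})}$. Let $n$ be a power of two, and let $\vec p$ encode the edges.

**Instance I.** Fix $k$ and put $\ell=2\log_2n$, so the universal variables name vertices $v_1,\dots,v_{2k}$. Take all $Q_i=\exists$. Writing $[v_i=y]$ for the conjunction of literals expressing this equality, put
$$e_i(z)=\bigvee_{y\ne z}\big([v_i=y]\wedge p_{yz}\big),$$
$$G=\Big(\bigwedge_{i<j}\bigvee_z\big([v_j=z]\wedge e_i(z)\big)\Big)\wedge\bigvee_{y<z}\Big(p_{yz}\wedge\bigwedge_i\big(e_i(y)\wedge e_i(z)\big)\Big).$$
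This circuit has size $O_k(n^2)$. It says that the $v_i$ form a $2k$-clique whose common neighbourhood contains an edge. So $F$ detects $(2k+2)$-cliques. The QU-Res refutation has $s=O_k(n^2)$ lines, and every monotone interpolant has size $\Omega_k(s^{k+1}/\log^{2k+2}s)$.

**Instance II.** Take $k=1$ and $Q_1=\exists$. Let $U_1$ name $r(n)$ vertices, and let $G$ test that they form a clique, as in the first conjunct above. The LQU⁺-Res refutation has polynomial size. Every interpolant detects $r(n)$-cliques, so monotone interpolants have size $2^{n^{\Omega(1)}}$.

**Instance III.** Take $\ell=1$, alternating $Q_i$, and $G=\bigwedge_K(p_K\vee K)$, where $K$ ranges over the clauses with one to three distinct variables from $U_1,\dots,U_k$. Then $F$ evaluates the quantified 3-CNF consisting of the clauses with $p_K=0$. This problem is PSPACE-complete, and the QU-Res refutation has polynomial size.

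### 4.4. IR-calc

**Proposition 11.** There are positive ∃∀∃ formulas of size $n^{O(1)}$, with IR-calc refutations of size $n^{O(1)}$, whose monotone interpolants have size $2^{\Omega(\sqrt n)}$.

We use two published results.

- Bonet and Galesi [9] give unsatisfiable 3-CNFs $H(z_1,\dots,z_n)$ with polynomial-size resolution refutations but minimum refutation width $w=\Omega(\sqrt n)$.
- Garg, Göös, Kamath and Sokolov [10] prove the following for $m=n^\Delta$, with $\Delta$ a sufficiently large constant. Consider the problem of finding, given $\rho\in[m]^n$ and $y\in\{0,1\}^{n\times m}$, a clause of $H$ falsified by $(y_{i,\rho(i)})_i$. Every rectangle-dag for this problem has size $n^{\Omega(w)}$.

In a *rectangle-dag*, each node is a product of a set of $\rho$'s and a set of $y$'s. The root contains all pairs, each inner node is covered by its at most two children, and each leaf has an answer valid for all its pairs.

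*Proof.* If $\lambda$ is $z_i$ or $\neg z_i$, write $\lambda\langle j\rangle$ for $y_{ij}$ or $\neg y_{ij}$, respectively. The prefix is
$$\exists\vec p\,\vec x\,\vec y\ \ \forall(u_{\lambda j})\ \ \exists(c_{\lambda j})(a_\lambda)(b_\lambda),$$
where $\lambda$ ranges over the $2n$ literals and $j\in[m]$.

The formula $A$ contains $\bigvee_jx_{ij}$ for each $i$. For each clause $K\in H$ and each map $J$ from the indices of its variables to $[m]$, add

$$p_{K,J}\vee\bigvee_{i\in\operatorname{dom}J}\neg x_{i,J(i)}\quad\text{to }A,\qquad\neg p_{K,J}\vee K\langle J\rangle\quad\text{to }B.\tag{8}$$

Here $K\langle J\rangle$ replaces each $z_i$ by $y_{i,J(i)}$. For each literal $\lambda$ of $z_i$ and each $j$, add

$$\neg x_{ij}\vee c_{\lambda j}\vee a_\lambda\quad\text{to }A,\qquad\neg\lambda\langle j\rangle\vee\neg c_{\lambda j}\vee b_\lambda\quad\text{to }B,\tag{9}$$

$$\neg x_{ij}\vee\neg u_{\lambda j}\vee\neg a_\lambda\quad\text{to }A,\qquad\lambda\langle j\rangle\vee\bigvee_{j'\ne j}u_{\lambda j'}\vee\neg b_\lambda\quad\text{to }B.\tag{10}$$

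The shared existential variables are the $p$'s and $c$'s, so the formula is positive.

*The interpolant bound.* Fix the table entries of the $c$'s according to $c_{\lambda j}=u_{\lambda j}$.

For $\rho\in[m]^n$, let $P_\rho$ set $p_{K,J}=1$ exactly when $J$ agrees with $\rho$. This gives an $A$-table: set $x_{ij}=1$ exactly when $j=\rho(i)$, and set $a_\lambda=\neg u_{\lambda,\rho(i)}$ for each literal $\lambda$ of $z_i$.

For any $y$, let $P'_y$ set $p_{K,J}$ to the value of $K\langle J\rangle$. This gives a $B$-table: set $b_\lambda=\bigvee_j(u_{\lambda j}\wedge\lambda\langle j\rangle)$.

A monotone interpolant thus restricts to a monotone circuit accepting all $P_\rho$ and rejecting all $P'_y$. Associate with each node $g$ the rectangle
$$\{\rho:g(P_\rho)=1\}\times\{y:g(P'_y)=0\}.$$
The output has the full rectangle. The rectangle of an AND or OR gate is covered by those of its inputs, and constants have empty rectangles. At the input $p_{K,J}$, the clause $K$ is a valid answer. This is a rectangle-dag, so the circuit has size $n^{\Omega(\sqrt n)}$.

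*The refutation.* Let $\theta_\lambda$ assign 0 to all $u_{\mu j}$ with $\mu\ne\lambda$ and leave the $u_{\lambda j}$ undefined. Put
$$M_\lambda=a_\lambda^{\theta_\lambda}\vee b_\lambda^{\theta_\lambda},\qquad M_K=\bigvee_{\lambda\in K}M_\lambda.$$
We derive $M_K$ for every line $K$ of the short resolution refutation of $H$.

Resolving the two clauses (9) and instantiating by $\theta_\lambda$ gives
$$\neg x_{ij}\vee\neg\lambda\langle j\rangle\vee M_\lambda.\tag{11}$$
For $K\in H$ and each $J$, resolve the two clauses (8), and then use (11) to obtain $M_K\vee\bigvee_i\neg x_{i,J(i)}$. Eliminate the at most three coordinates of $J$ using the clauses $\bigvee_jx_{ij}$. This derives $M_K$ in $O(m^3)$ lines.

Next suppose we have $M_K\vee M_\lambda$, where $\lambda\notin K$ is a literal of $z_i$. Let $\eta$ set $u_{\lambda j}=1$ and $u_{\lambda j'}=0$ for $j'\ne j$. Instantiating by $\eta$ leaves $M_K$ unchanged, because all its annotations already assign these variables. Resolving with the axioms (10), instantiated by $\theta_\lambda\cup\eta$, gives
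$$M_K\vee\neg x_{ij}\vee\lambda\langle j\rangle.\tag{12}$$

To simulate a resolution of $K\vee z_i$ with $K'\vee\neg z_i$, derive (12) for both premises and every $j$. Resolve each pair on $y_{ij}$, and then resolve with $\bigvee_jx_{ij}$. This gives $M_K\vee M_{K'}$ in $O(m)$ lines. Finally, $M_\Box=\Box$. ∎

### 4.5. Merge Resolution

A Merge Resolution line consists of an existential clause and, for each universal variable, a branching program called its *map* [3, 14]. An axiom records the falsifying constants of its universal literals, and its other maps are trivial. When resolving on $x$, one may keep a map if the other premise's map is trivial or isomorphic to it. For a variable right of $x$, one may instead combine the two maps by branching on $x$.

The following construction uses dummy variables to imitate weakening, which is known to strengthen this calculus [14].

Take the clique-testing circuit $G$ of Instance II. Write $A_G$ with new variables $\vec x'$ in place of $U_1$, and $B_G$ with new variables $\vec c$ in place of $U_1$. Use the prefix
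$$\exists\vec p\,w\,w'\ \ \exists\vec x\,\vec x'\vec a\ \ \forall\vec u\ \ \exists\vec c\,\vec b.$$
Let $A$ consist of $A_G$, the unit $a_o$ and, for each $j$,
$$w\vee x_j,\quad w\vee\neg x_j,\quad w'\vee x_j\vee\neg x_j',\quad w'\vee\neg x_j\vee x_j'.$$
Let $B$ consist of $B_G$, the unit $\neg b_o$ and, for each $j$,
$$\neg w\vee c_j\vee\neg u_j,\quad\neg w\vee\neg c_j\vee u_j,\quad\neg w'\vee u_j,\quad\neg w'\vee\neg u_j.$$

This formula is positive and has the form (1). With $w=1$ and $w'=0$, the $A$-part is true if the graph has an $r$-clique, and the $B$-part is true otherwise. So every interpolant restricts to the clique function.

Resolution on $w$ gives $\neg x_j\vee c_j$ with map $u_j=1$. Resolution on $w'$ gives $x_j\vee\neg x_j'$ with map $u_j=0$. Resolving these on $x_j$ gives $\neg x_j'\vee c_j$ with map $u_j=x_j$. Symmetrically, we derive $x_j'\vee\neg c_j$ with an isomorphic map.

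Using these clauses at the leaves, derive every $\neg a_g\vee b_g$ as in Proposition 10, and then $\Box$. All these steps are allowed, since every map for $u_j$ is trivial or isomorphic to $u_j=x_j$. The refutation has polynomial size.

## 5. Proofs of Theorems 2 and 3 and Corollary 4

**Theorem 2.** On an ∃-outer formula, Q-Res and LD-Q-Res refutations have no exposed variables. Every IRM-calc resolution on a shared variable is ground, because no universal variable precedes the pivot. On any formula, all ∀Exp+Res resolutions are ground, and QU-Res has no stars. Theorem 1 therefore gives all the upper bounds.

The lower bounds in the first column are Instances I and II. Those in the second column are Propositions 9 and 11, since QU-Res contains Q-Res and LQU⁺-Res contains LD-Q-Res. ∎

**Theorem 3.** Part (a) is Instance III. The refutations in Instance II and Section 4.5 have polynomial size for every clique size $r\le n$. Parts (b) and (c) follow from the NP-completeness of the clique problem and from [1]. ∎

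**Corollary 4.** Combine the $O(s)$ entries of Theorem 2 with the interpolant lower bounds of Proposition 11, Instance II and Instance I, respectively. ∎
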